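\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{The Lattices of Stable Matchings on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which lattices of stable matchings can arise when both sides of a market have single-peaked preferences, or preferences given by distances on a line. In both cases they are exactly the lattices of closures of oriented string graphs. We also determine the complexity of exactly counting the stable matchings of these markets, up to a logarithmic factor in the exponent. The problem is \#P-complete, it can be solved in time $n^{O(\sqrt n)}$, and under the randomized exponential time hypothesis it cannot be solved in time $2^{o(\sqrt n)}$. The same algorithm samples stable matchings uniformly and finds median, sex-equal, and balanced stable matchings.
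\end{abstract}

\section{Introduction}

A \emph{market} of size $n$ has $n$ students and $n$ residencies, together called \emph{agents}, each of which strictly ranks all agents of the other side. A student and a residency \emph{block} a perfect matching if each prefers the other to its assigned partner, and a perfect matching that no pair blocks is \emph{stable}~\cite{GS}. The stable matchings form a distributive lattice, and every finite distributive lattice arises from some market~\cite{Blair,GILS}. Counting stable matchings is \#P-complete~\cite{IL}.

Preferences often have more structure than this. In a \emph{$d$-Euclidean} market, each agent has a position and an ideal point in $\mathbb R^d$, and ranks the other side by the distances from its ideal point to their positions, without ties. In a \emph{single-peaked} market, each side can be numbered from $1$ to $n$ so that, for every agent and every $k$, the first $k$ choices of the agent have consecutive numbers. Numbering agents by position shows that every $1$-Euclidean market is single-peaked.

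Chebolu, Goldberg, and Martin~\cite{CGM} proved that counting stable matchings is already hard in $2$-Euclidean markets, by realizing an arbitrary bipartite graph as the partial order that generates the lattice. Cheng and Rosenbaum~\cite{CR} proposed characterizing the partial orders that each restricted model can realize, and did so for several models. Neither of their classifications covers the line. Does one dimension already produce every lattice? If not, which ones does it produce? Is counting on a line easy, or as hard as it is in general, or something in between?

We answer these questions using an idea from Eppstein's study of planar markets~\cite{Epp}: when the rotations of a market are drawn as closed curves in the plane, rotations that cross must be comparable. A single-peaked market has no planar graph to draw on, as all of its pairs are acceptable. However, the product of its two axes is a plane, and in that plane the same principle holds.

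\subsection{New results}

Our results are the following.
\begin{itemize}
\item In Section~\ref{sec:lattice} we characterize the lattices. Theorem~\ref{thm:char} shows that single-peaked markets and $1$-Euclidean markets have the same lattices, the lattices of closures of oriented string graphs. In particular some lattices do not occur (Corollary~\ref{cor:no}). All of them occur if only one side of the market is restricted (Observation~\ref{obs:oneside}).
\item In Section~\ref{sec:hard} we prove that counting stable matchings in $1$-Euclidean markets is \#P-complete (Theorem~\ref{thm:sharp}), and that it cannot be done in time $2^{o(\sqrt n)}$ under the randomized exponential time hypothesis (Theorem~\ref{thm:eth}).
\item In Section~\ref{sec:alg} we count the stable matchings of any single-peaked market in time $n^{O(\sqrt n)}$ (Theorem~\ref{thm:alg}), and solve several related problems in the same time (Corollary~\ref{cor:fair}). Under the same hypothesis, $2$-Euclidean markets require time $2^{\Omega(n)}$, so the line is strictly easier than the plane.
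\end{itemize}
These results settle the realization problem and the exact counting problem on a line. They do not settle \emph{approximate} counting, the main subject of~\cite{CGM}. For that problem they show only that the realization argument used in higher dimensions cannot extend to dimension one.

\subsection{Related work}

Eppstein~\cite{Epp} obtained the lattices of closures of oriented string graphs from markets whose acceptable pairs are all stably matchable and form a planar graph. We follow his strategy in both directions, from rotations to curves and from crossing curves to comparable rotations. The constructions differ: his rotations are ordered by the pairs they share, whereas the rotations we construct are disjoint and are ordered by pairs that are never matched.

The study of counting and sampling under restricted preferences was begun by Bhatnagar, Greenberg, and Randall~\cite{BGR}. K\"unnemann, Moeller, Paturi, and Schneider~\cite{KMPS} gave a subquadratic test for the stability of a given matching in a single-peaked market. If each agent's ideal point equals its own position then the stable matching is unique; see~\cite{BT,BCFN} for this and related cases. We make no such assumption. For exact counting in single-peaked markets we know of no earlier bound better than exponential in $n$. One such bound comes from enumeration~\cite{Gus}, together with the recent proof by Kawarabayashi, Wada, and Yoneda~\cite{KWY} that there are fewer than $3^n$ stable matchings.

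Marx and Pilipczuk~\cite{MP} showed how to \emph{find} $k$ disjoint objects among $N$ connected objects in the plane in time $N^{O(\sqrt k)}$. Their recursion can reach a solution in many ways, so it does not count solutions. We instead adapt the method of Marx and Miltzow~\cite{MM} for counting triangulations of a given point set, which combines Baker's layering~\cite{Baker} with a record of the layer sizes. In our setting the point set varies with the solution, so we give a full proof. The encoding of plane structures by labeled constrained Delaunay triangulations is due to Alvarez, Bringmann, Curticapean, and Ray~\cite{ABCR}.

\section{Preliminaries}

We use the following standard facts about rotations~\cite{IL,GI}.
\begin{itemize}
\item Each market has a partially ordered set of \emph{rotations}, its \emph{rotation poset}. A rotation is a cycle of student--residency pairs that alternates between \emph{old} and \emph{new} pairs. Each of its students prefers the old partner, and each of its residencies prefers the new partner.
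\item The lower sets $L$ of the rotation poset correspond one-for-one to the stable matchings $M_L$. If $\rho$ is maximal in $L$, then $M_L$ is obtained from $M_{L\setminus\{\rho\}}$ by replacing the old pairs of $\rho$ by its new pairs. We order the lattice by inclusion of lower sets, so that the students' favorite stable matching is at the bottom.
\item Rotations that share an agent are comparable. Consequently, a rotation containing a student $s$ belongs to $L$ if and only if $s$ prefers its old partner in the rotation to its partner in $M_L$.
\item By Birkhoff's representation theorem, the lattice determines the rotation poset up to isomorphism.
\end{itemize}

A \emph{closure} of a directed graph is a set of vertices that no edge leaves. A \emph{string graph} is an intersection graph of curves in the plane or, equivalently, of connected unions of finitely many line segments. We call these unions \emph{strings}. A \emph{string poset} is a finite poset whose elements can be represented by strings so that
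\begin{enumerate}
\item elements whose strings meet are comparable, and
\item whenever one element covers another, their strings meet.
\end{enumerate}
Its lower sets are the closures of the intersection graph, with edges oriented from larger to smaller elements. Conversely, in any oriented string graph the strings of a strongly connected component have a connected union, and these unions represent the components as a string poset. So the lattices of lower sets of string posets are the same as the lattices of closures of oriented string graphs.

All markets that we construct have the following form, a variant of the constructions in~\cite{IL,CR}. Call a market \emph{cyclic} if the map from each agent to its first choice is a permutation whose cycles all have length at least four. The first choice of an agent is then its \emph{successor}, and the agent that ranks it first is its \emph{predecessor}. An agent \emph{covets} the agents that it strictly prefers to its predecessor. A \emph{link} is a student and a residency that covet each other. Consecutive agents of a cycle never form a link. The \emph{link graph} has a vertex for each cycle and, for each link, an edge directed from the cycle of its student to the cycle of its residency.

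\begin{lemma}\label{lem:cyclic}
If the link graph of a cyclic market has no loops or directed cycles, then the lattice of stable matchings is isomorphic to the lattice of closures of the link graph.
\end{lemma}

\begin{proof}
For a set $S$ of cycles, let $M^S$ match each residency to its successor in the cycles of $S$, and each student to its successor in the other cycles. Every agent is matched to its first choice or to its predecessor. A blocking pair must therefore consist of a student in a cycle of $S$ and a residency in a cycle outside $S$, and such a pair blocks exactly when it is a link. Thus $M^S$ is stable if and only if $S$ is a closure. Enlarging $S$ makes students worse off, so this correspondence respects the order.

Now let $M$ be any stable matching. No agent is matched below its predecessor, since otherwise the two would block $M$. Hence each pair of $M$ is either consecutive in a cycle or a link. Each cycle has equally many students and residencies, so the links used by $M$ give each vertex of the link graph equal indegree and outdegree. In an acyclic graph this is possible only if no link is used. So $M$ uses only consecutive pairs and has the form $M^S$.
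\end{proof}

On a line, we will put the ideal point of each agent at the position of its intended successor. If the predecessor is at $z$ and the successor at $z'$, the agent then covets the agents strictly between $z$ and $2z'-z$. We call this interval its \emph{zone}. Ties can be broken by moving the ideal points very slightly, which preserves all strict comparisons. In our constructions a tie never affects which pairs are links.

\section{Which lattices arise on a line?}\label{sec:lattice}

\subsection{From markets to strings}

Number the agents of a single-peaked market as in the definition, and draw the pair of a student $s$ and a residency $r$ as the point $(s,r)$ of the $n\times n$ grid. Define two segments through this point:
\begin{itemize}
\item the vertical segment $V(s,r)$, whose grid points are the points $(s,r')$ for which $s$ ranks $r'$ at or above $r$;
\item the horizontal segment $H(s,r)$, whose grid points are the points $(s',r)$ for which $r$ ranks $s'$ at or above $s$.
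\end{itemize}
Single-peakedness says precisely that these are segments (possibly single points). Any two vertical segments of the same student meet, as do any two horizontal segments of the same residency. The \emph{cross} of the pair $(s,r)$ is $V(s,r)\cup H(s,r)$.

\begin{observation}\label{obs:cross}
A set of $n$ pairs is a stable matching if and only if their crosses are pairwise disjoint.
\end{observation}

\begin{proof}
Pairs that share an agent have intersecting crosses. If $(s,r)$ and $(s',r')$ share no agent, their crosses can meet only at $(s,r')$ or $(s',r)$. They meet at one of these points exactly when the two agents of that point prefer each other to their partners.
\end{proof}

For a rotation $\rho$, let $K_\rho$ be the union of the segments $V(s,r)$ over its new pairs and the segments $H(s,r)$ over its old pairs. For each agent of $\rho$ we have used the less preferred of its two partners, so its segment contains both of its pairs in $\rho$. Following the cycle $\rho$ shows that $K_\rho$ is connected.

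\begin{lemma}\label{lem:tostring}
The strings $K_\rho$ represent the rotation poset of a single-peaked market as a string poset.
\end{lemma}

\begin{proof}
First suppose that $\rho$ and $\sigma$ are incomparable but their strings meet. They share no agent, so after possibly exchanging their names, the vertical segment of a student $s$ of $\rho$ meets the horizontal segment of a residency $r$ of $\sigma$. Let
\[
L=\{\tau:\tau\le\rho\}\cup\{\tau:\tau<\sigma\}.
\]
Then $\rho$ is maximal in $L$, and $\sigma$ is a maximal element of the lower set $L\cup\{\sigma\}$ that is not in $L$. So $M_L$ contains the new pairs of $\rho$ and the old pairs of $\sigma$. It does not contain $(s,r)$, because the rotations share no agent. As the point $(s,r)$ lies on both segments, $s$ and $r$ prefer each other to their partners in $M_L$. This contradicts stability.

Next suppose that $\rho$ covers $\sigma$ but their strings are disjoint. Again they share no agent. Let $L=\{\tau:\tau<\rho\}$, in which $\sigma$ is maximal, and consider the stable matchings $M^-=M_{L\setminus\{\sigma\}}$ and $M^+=M_{L\cup\{\rho\}}$. Let $M$ be the result of applying $\rho$ to $M^-$ or, equivalently, of undoing $\sigma$ in $M^+$. It is not stable, as its lower set would contain $\rho$ but not $\sigma$. Let $(s,r)$ block it.

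The pair does not block $M^-$, and the only agents worse off in $M$ than in $M^-$ are the students of $\rho$. So $s$ belongs to $\rho$. Comparing $M$ with $M^+$ shows in the same way that $r$ belongs to $\sigma$. Now $s$ prefers $r$ to its new partner in $\rho$, and $r$ prefers $s$ to its old partner in $\sigma$. The point $(s,r)$ therefore lies in $K_\rho\cap K_\sigma$, a contradiction.
\end{proof}

\subsection{From strings to markets}

\begin{lemma}\label{lem:polygons}
Every string poset can be represented by the boundaries of simple polygons with axis-parallel sides, so that no two sides are collinear, all vertex coordinates are multiples of $7$, and at every crossing the vertical side belongs to the larger element.
\end{lemma}

\begin{proof}
Overlay the strings to form a plane graph in which each string is a connected subgraph. Replace each string by a spanning tree, and attach to each tree a short spur whose tip is in no other tree. This does not change which strings meet. Take a thin polygonal neighborhood of each tree, homeomorphic to a disk. Disjoint trees give disjoint disks. Trees that meet give overlapping disks, neither containing the other because of the spurs, so their boundaries meet. All of this survives a small perturbation, so we may assume that the boundaries meet only in finitely many proper crossings of two curves each.

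The two elements at a crossing are comparable. Twist a small disk around the crossing so that, near its center, the larger element runs vertically and the smaller one horizontally. Away from the crossings the arcs are disjoint, and we replace them by sufficiently fine staircases. Shift the sides slightly so that no two are collinear. Finally, apply an increasing function to each coordinate to move all sides onto multiples of $7$.
\end{proof}

Placing one agent on each side of each polygon would almost work, but a zone extends past the end of its side by the whole length of that side, and this would create unwanted links. We therefore traverse each side in short steps.

\begin{lemma}\label{lem:tomarket}
Every string poset is the rotation poset of a $1$-Euclidean market.
\end{lemma}

\begin{proof}
Take the polygons of Lemma~\ref{lem:polygons} and choose a direction around each one. Consider a vertical side on the line $x=c$, running from $y=\alpha$ to $y=\beta$. Let $z_1,\dots,z_t$ be the integers between $\alpha$ and $\beta$ that are congruent to $2$, $3$, $4$, or $5$ modulo $7$, in the order in which the side passes them. Create a sequence of agents with the \emph{nominal positions}
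\[
c,\ z_1,\ c,\ z_2,\ \dots,\ c,\ z_t,\ c.
\]
Those at $c$ are students, called the \emph{runners} of the side. The others are residencies, called its \emph{pacers}. Treat horizontal sides symmetrically, with residencies as runners and students as pacers. Concatenating these sequences around a polygon gives a cycle that alternates between students and residencies. Within it, the first runner of the side above has a predecessor at $\alpha$, and its last runner has a successor at $\beta$.

Number the agents $1,\dots,2n$, consecutively along each side. Place agent $i$ at its nominal position plus $2^i\varepsilon$, where $\varepsilon=2^{-2n}/10$, and put its ideal point at the position of its successor. The market is cyclic, and we now find its links.

A pacer numbered $i$ has a zone of radius $(2^{i+1}-2^{i-1})\varepsilon$ around runner $i+1$. The only agents of the other side of the market that are near this zone are the runners of the same polygon side. Those numbered below $i$ are no closer than its predecessor, and those numbered above $i+1$ are at distance at least $(2^{i+3}-2^{i+1})\varepsilon$. So a pacer covets only its successor and belongs to no link.

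For a runner, compute a closed \emph{nominal zone} from the nominal positions of its neighbors. Suppose that its side is traversed in the increasing direction; the other case is symmetric, since our set of residues is closed under negation. There are four cases.
\begin{itemize}
\item The first runner has nominal zone $[\alpha,\alpha+4]$.
\item The last runner has nominal zone $[\beta-2,\beta+2]$.
\item A runner that steps from $7j-2$ to $7j+2$ has nominal zone $[7j-2,7j+6]$.
\item A runner that takes a unit step has a nominal zone within some interval $[7j+2,7j+6]$.
\end{itemize}
Thus each multiple of $7$ in $[\alpha,\beta]$ is in the nominal zone of exactly one runner of the side, and no other multiple of $7$ is in any of them. The perturbations are too small to bring an agent from outside a nominal zone into the true zone.

It follows that a vertical side and a horizontal side can produce a link only if they intersect, and that there is then only one candidate pair of runners. At a corner the candidates are consecutive, so they are not a link. At a crossing each candidate is well inside the zone of the other, so they are a link.

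The link graph therefore has one edge for each crossing, directed from the larger element to the smaller. These edges include all covering pairs, so its closures are the lower sets of the poset. Lemma~\ref{lem:cyclic} completes the proof.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:char}
The following conditions on a finite poset are equivalent: it is the rotation poset of a $1$-Euclidean market; it is the rotation poset of a single-peaked market; it is a string poset. Hence the lattices of stable matchings in either model are exactly the lattices of closures of oriented string graphs.
\end{theorem}

\begin{proof}
Every $1$-Euclidean market is single-peaked. The other two implications are Lemmas~\ref{lem:tostring} and~\ref{lem:tomarket}.
\end{proof}

The obstruction that Eppstein~\cite{Epp} used for planar markets now applies to the line.

\begin{corollary}\label{cor:no}
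The $15$-element poset of the vertices and edges of $K_5$, ordered by incidence, is not the rotation poset of a single-peaked market of any size.
\end{corollary}

\begin{proof}
In this poset every comparable pair of distinct elements is a covering pair. A representation by strings would therefore have the one-subdivision of $K_5$ as its intersection graph. But the one-subdivision of a nonplanar graph is not a string graph~\cite{Sinden}.
\end{proof}

It is essential that both sides of the market are restricted.

\begin{observation}\label{obs:oneside}
Every finite poset is the rotation poset of a market in which the students' preferences are $1$-Euclidean and the residencies' preferences are unrestricted.
\end{observation}

\begin{proof}
Number the elements $1,2,\dots$ by a linear extension. For element $v$ use the cycle $s_v,r_{-v},s'_v,r_v$, with each $r_j$ at position $j$ and with the students' ideal points at their successors. Then $s_v$ covets $r_u$ for all $0<u<v$. Let each residency rank its successor first. In addition, let $r_u$ (for $u>0$) covet exactly those $s_v$ for which $v$ covers $u$, and let $r_{-u}$ covet nobody else. The link graph is the Hasse diagram, and Lemma~\ref{lem:cyclic} applies.
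\end{proof}

\section{Hardness}\label{sec:hard}

For a sharp lower bound we need markets smaller than those of Lemma~\ref{lem:tomarket}. When the strings are single segments, the overshoot of the zones can be put to use, and four agents per string suffice.

\subsection{Planar bipartite graphs}

\begin{lemma}\label{lem:segments}
From a planar bipartite graph with $k$ vertices we can construct in polynomial time a $1$-Euclidean market of size $2k$ whose stable matchings correspond one-for-one to the independent sets of the graph.
\end{lemma}

\begin{proof}
A planar bipartite graph with sides $A$ and $B$ can be represented, in polynomial time, as the intersection graph of disjoint vertical segments for $A$ and disjoint horizontal segments for $B$~\cite{HNZ,FOP}. Lengthen and perturb the segments so that all intersections are proper crossings and so that, on each axis, the coordinates of the supporting lines, endpoints, and trisection points are all distinct. Let $\delta$ be a tenth of the smallest difference between two of these coordinates.

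For a vertical segment $\{x\}\times[y,y+3\ell]$ create a cycle consisting of a student at $x$, a residency at $y+2\ell$, a student at $x+\delta$, and a residency at $y+\ell$. Put each ideal point at the successor. The zones of the students are $(y+\ell,y+3\ell)$ and $(y,y+2\ell)$, which together cover the interior of the segment. The zones of the residencies lie in $[x-\delta,x+2\delta]$, so the residencies covet only their successors. Treat the horizontal segments symmetrically.

A link must then join a student of a vertical segment to a residency of a horizontal segment, and two segments have such a link exactly when they cross. So the link graph is the given graph, directed from $A$ to $B$, possibly with repeated edges. A set $S$ is a closure of it if and only if $(A\cap S)\cup(B\setminus S)$ is independent. The result follows from Lemma~\ref{lem:cyclic}.
\end{proof}

\begin{theorem}\label{thm:sharp}
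Counting the stable matchings of a $1$-Euclidean market is \#P-complete.
\end{theorem}

\begin{proof}
Membership in \#P is immediate. Counting independent sets in planar bipartite graphs is \#P-complete~\cite{Vadhan}, and Lemma~\ref{lem:segments} reduces it to our problem.
\end{proof}

\subsection{An exponential lower bound}

The \emph{randomized exponential time hypothesis} states that, for some $\varepsilon>0$, no bounded-error algorithm decides the satisfiability of $3$-CNF formulas with $k$ variables in time $O(2^{\varepsilon k})$. By the isolation lemma for CNF formulas~\cite{CIKP} and the sparsification lemma~\cite{IPZ}, it rules out time $2^{o(k)}$ even for formulas with $O(k)$ clauses and at most one satisfying assignment. For these formulas it suffices to count assignments modulo two. The parity argument below is a standard one; see, for example,~\cite{Cygan}.

\begin{theorem}\label{thm:eth}
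Under the randomized exponential time hypothesis, the number of stable matchings of a $1$-Euclidean market of size $n$ cannot be computed in time $2^{o(\sqrt n)}$, even modulo two.
\end{theorem}

\begin{proof}
Convert a formula with $k$ variables and $O(k)$ clauses into a circuit of $O(k)$ NAND gates. Draw it with all wires directed upward and with $O(k^2)$ crossings. Replace each crossing by the usual upward planar crossover, made from three exclusive-or circuits of four NAND gates each~\cite{Gold}.

Give each input and gate a variable. For a gate $c$ with inputs $a$ and $b$ (possibly equal), write the clauses $a\vee c$, $b\vee c$, and $\neg a\vee\neg b\vee\neg c$. Add a unit clause making the output true. The new formula has size $O(k^2)$ and the same number of satisfying assignments, and each clause is all positive or all negative. Its incidence graph is planar: the two positive clauses of a gate can be placed on its incoming wires, and the negative clause between them.

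Subdivide every edge incident to a negative clause. This gives a planar bipartite graph, whose side $A$ consists of the variables and negative clauses, and whose side $B$ consists of the positive clauses and subdivision vertices. A set $S\subseteq A$ extends to an independent set by vertices of $B$ in $2^t$ ways, where $t$ counts the vertices of $B$ with no neighbor in $S$. So the number of independent sets has the same parity as the number of sets $S\subseteq A$ that dominate $B$.

Regard the variables in $S$ as true. Dominating the positive clauses means satisfying them. To dominate the subdivision vertices of a negative clause we may put that clause in $S$, and we may also leave it out if all of its variables are true. This gives one choice when the clause is satisfied and two when it is violated. Hence the number of independent sets has the same parity as the number of satisfying assignments. Lemma~\ref{lem:segments} turns the graph into a market of size $O(k^2)$.
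\end{proof}

If the crossovers are omitted, this proof gives a nonplanar bipartite graph with $m=O(k)$ edges. The construction of~\cite{CGM} turns it into a $2$-Euclidean market of size $3m$, with one stable matching for each independent set. So under the same hypothesis, counting in two dimensions takes time $2^{\Omega(n)}$.

\section{Exact algorithms}\label{sec:alg}

By Observation~\ref{obs:cross}, we need to count the sets of $n$ disjoint crosses among $n^2$ candidates. We will encode each such set by a single triangulation with $O(n)$ triangles, and count the triangulations.

\subsection{Labeled tilings}

Fix a triangle $\Delta$ with a distinguished corner $o$. A \emph{tile} is a triangle within $\Delta$, with a label on each vertex and each edge, and with a weight. Given a set of $N$ tiles, a \emph{tiling} of a polygon is a subset of them that triangulates the polygon edge to edge, has each side of the polygon as an edge, and agrees on the labels of shared vertices and edges. Its weight is the product of the weights of its tiles. Weights will be monomials, and their exponents and the lengths of all coordinates and labels will be $N^{O(1)}$.

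If the label of a vertex $v$ names a point $p$ of $\Delta$, we can \emph{force} the segment $vp$. To do so, discard every tile with this labeled vertex that contains an initial piece of $vp$ but does not have $vp$ as an edge. Then $vp$ is an edge of any tiling that uses this labeled vertex and covers a neighborhood of it in $\Delta$.

In a tiling of $\Delta$, the \emph{depth} of a vertex is its graph distance from $o$. The \emph{parent} of a vertex other than $o$ is its lexicographically first neighbor of smaller depth.

\begin{lemma}\label{lem:depth}
By increasing the number of tiles polynomially, and without changing the tilings of $\Delta$ or their weights, we may assume that every vertex label records the depth and parent of its vertex.
\end{lemma}

\begin{proof}
Extend the vertex labels of each tile in all ways by a claimed depth, at most $3N$, and (except at $o$) the position of a claimed parent. Force the segment from each vertex to its claimed parent. Keep a tile only if
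\begin{itemize}
\item $o$ claims depth zero, and no other vertex does;
\item the claimed depths of its vertices differ by at most one;
\item whenever one of its vertices is the claimed parent of another, the claimed depth of the parent is smaller; and
\item none of its vertices has, in the tile, a neighbor of smaller claimed depth that lexicographically precedes its claimed parent.
\end{itemize}
In a tiling, following claimed parents shows that the true depth is at most the claimed depth, and the second condition gives the reverse inequality. The last condition then identifies the parents. Conversely, the true depths and parents satisfy all the conditions.
\end{proof}

Shallow tilings can be decomposed along the fundamental cycles of the tree of parents, as in the planar separator theorem~\cite{LT}.

\begin{lemma}\label{lem:shallow}
The total weight of the tilings of $\Delta$ in which all depths are at most $h$ can be computed with $N^{O(h)}$ operations on weights, and $N^{O(h)}$ additional time.
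\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:depth} and discard the tiles that claim a depth greater than $h$. Define a \emph{pocket} to be a simple polygon made of labeled edges of tiles, with one side marked as its \emph{base}, such that every other side joins a vertex to its claimed parent. No vertex has two parents, so along these other sides the claimed depths first decrease and then increase. A pocket therefore has at most $2h+1$ sides, and there are $N^{O(h)}$ pockets. For each pocket, in order of increasing area, we compute the total weight of the tilings that agree with its labels.

In a tiling of a pocket with base $uv$, let $uvw$ be the tile on the base. Follow claimed parents from $w$ until first reaching the boundary of the pocket; the path is trivial if $w$ is already on the boundary. The path exists because the edges to parents of interior vertices are forced, depths decrease along them, and $o$ is not interior. Removing the tile and cutting along the path leaves at most two smaller pockets, with bases $uw$ and $wv$. One of these is absent when its would-be base is a side of the original pocket or is the whole path.

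The tiling determines the tile and the labeled path. Conversely, given any tile and labeled path that fit in the pocket in this way, any tilings of the smaller pockets combine into a tiling with that tile and path. So the required total is a sum, over $N^{O(h)}$ choices, of the weight of the tile times the totals for the smaller pockets.

Finally, in any tiling of $\Delta$ the other two corners have parent $o$. Thus $\Delta$ is a pocket whose base is opposite $o$, and we sum over the labelings of its boundary.
\end{proof}

\begin{lemma}\label{lem:tilings}
If the weights involve $O(1)$ variables, then the total weight of the tilings of $\Delta$ with at most $k\le N$ tiles can be computed in time $N^{O(\sqrt k)}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:depth}, let $q=\lceil\sqrt k\rceil$, and introduce variables $z_0,\dots,z_{q-1}$. Multiply the weight of each tile by $z_{d\bmod q}$ for each of its three vertices, where $d$ is the depth of the vertex. The exponents of these variables in the weight of a tiling sum to three times its number of tiles. Call $j$ the \emph{light class} of the tiling if $z_j$ is the first of these variables with minimum exponent. Both the number of tiles and the light class can be read from the weight.

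The \emph{$j$-skeleton} of a tiling is the labeled plane graph induced by the corners of $\Delta$ and the vertices whose depth is $j$ modulo $q$. If a tiling has at most $k$ tiles and light class $j$, its $j$-skeleton has at most $3k/q+3\le 3q+3$ vertices. There are $N^{O(q)}$ candidates for a graph of this size. For each $j$ and each candidate $G$, we will compute the total weight of the tilings with $j$-skeleton $G$. We then retain the monomials that indicate light class $j$ and at most $k$ tiles, add the results, and set all $z_i=1$. This counts each desired tiling once.

Fix $j$ and $G$. Keep only the tiles that satisfy the following conditions: the tile meets $G$ only in common vertices and edges, with the same labels; each of its vertices that is a corner of $\Delta$ or has depth $j$ modulo $q$ belongs to $G$; and each of its edges that joins two vertices of $G$ belongs to $G$. The tilings by these tiles are exactly those with $j$-skeleton $G$. Tiles in different faces of $G$ touch only along $G$, where the labels are fixed. So the total weight is the product, over the bounded faces of $G$, of the total weight of the ways to fill that face.

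To handle an open face $F$, extend $G$ to a triangulation with the same vertices. Use its triangles outside $F$ as dummy tiles of weight one, with labels copied from $G$ and blank labels on new edges. The fillings of $F$ correspond to the tilings of $\Delta$ by these dummy tiles and the tiles in $F$. Apply Lemma~\ref{lem:shallow} to this new set of tiles, with $h=7q+5$; that lemma adds its own depth labels alongside the existing ones. It remains to show that this limit on depth loses no filling that is part of a complete tiling $T$.

Let $T'$ consist of the dummy tiles and the tiles of $T$ in $F$, and let $Y$ be the set of vertices of $T$ that lie in $F$. If $Y$ is empty, $T'$ has at most $3q+3$ vertices and we are done. Otherwise, because $G$ is an induced subgraph, every edge of $T$ that passes through $F$ has an endpoint in $Y$. The triangles in $F$ are connected to each other across such edges, so $Y$ induces a connected subgraph. Its depths in $T$ avoid the class $j$, and therefore lie strictly between $d$ and $d+q$ for some $d\equiv j\pmod q$.

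Starting at any vertex of $Y$, follow parents in $T$ until first reaching a vertex $x$ of $G$. This takes at most $q$ steps, all of them edges of $T'$. Either $x$ is a corner of $\Delta$ or it has depth $d$. In both cases the rest of its path to $o$ avoids $Y$, and hence avoids $F$. So $x$ and $o$ lie in the same component of $\Delta\setminus F$. This component is a union of dummy tiles and of vertices and edges of $G$, so $T'$ has a path from $x$ to $o$ that uses only vertices of $G$, and has at most $3q+2$ edges. Thus the vertices of $Y$ have depth at most $4q+2$ in $T'$. Every other vertex of $T'$ is within $3q+3$ steps of $Y$, which gives the bound $7q+5$.

All polynomials in the computation have $q+O(1)$ variables and degree $N^{O(1)}$. They therefore have $N^{O(q)}$ terms, with coefficients of polynomial length, and the time bound follows.
\end{proof}

\subsection{Counting stable matchings}

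An edge shared by two triangles is \emph{locally Delaunay} if the circumcircle of one triangle does not enclose the remaining vertex of the other. We use the following fact~\cite{LL}. If no four vertices of a plane straight-line graph are cocircular, then exactly one triangulation of its vertex set contains the graph and has all of its other interior edges locally Delaunay. This is the \emph{constrained Delaunay triangulation} of the graph.

For a matching $M$, let $a(M)$ be the sum of the ranks that the students give their partners, and let $b(M)$ be the corresponding sum for the residencies.

\begin{theorem}\label{thm:alg}
Given a single-peaked market of size $n$ and any set of forbidden pairs, we can compute $\sum_M u^{a(M)}v^{b(M)}$, summed over the stable matchings that contain no forbidden pair, in time $n^{O(\sqrt n)}$. In particular, we can count the stable matchings in this time.
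\end{theorem}

\begin{proof}
If the numberings of the agents are not given, they can be found in polynomial time~\cite{BT}. Regard the cross of $(s,r)$ as a star with center $(s,r)$ and up to four straight \emph{arms}. Choose an integer triangle $\Delta$ with the grid in its interior, and call its corners and the grid points \emph{sites}.

To avoid cocircularity, measure squared lengths by the positive definite form $x^2+txy+t^2y^2$, for a positive integer $t$. This amounts to a linear change of coordinates. Four distinct noncollinear points impose independent conditions on quadratic polynomials, so their cocircularity is a nonzero equation of degree at most two in $t$. We can therefore find, among $n^{O(1)}$ values, a $t$ for which no four sites are cocircular.

Our tiles have sites as their vertices. A corner of $\Delta$ has a blank label. Any other vertex is labeled by a pair that is not forbidden and whose cross has that vertex as its center or as the end of an arm. An edge is labeled by the claimed third vertices of the triangles on its two sides (on its one side, for a side of $\Delta$). At each vertex, force the incident arms of the cross named by its label. Keep a tile only if
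\begin{itemize}
\item its edge labels correctly name its own vertices;
\item whenever an edge is an arm of the cross named at one endpoint, both endpoints have the same label; and
\item every edge that is neither such an arm nor a side of $\Delta$ is locally Delaunay according to its label.
\end{itemize}
There are $n^{O(1)}$ tiles.

In a tiling, each cross named by a label is present in its entirety as a subgraph. Different crosses have different vertices, so they are disjoint in the plane. The tiling is the constrained Delaunay triangulation of these crosses and $\Delta$, and they determine all of its labels. Conversely, the constrained Delaunay triangulation of $\Delta$ and any set of disjoint crosses of allowed pairs gives a tiling. This is a bijection. At most $n$ crosses can be disjoint, so every tiling has at most $5n+3$ vertices and $10n+1$ tiles.

Give the center of the cross of $(s,r)$ the weight $w\,u^iv^j$, where $i$ is the rank that $s$ gives $r$ and $j$ is the rank that $r$ gives $s$. Charge it to the tile entered by a ray from the center, in a fixed direction parallel to no line through two sites. Compute the total weight by Lemma~\ref{lem:tilings}. By Observation~\ref{obs:cross}, the coefficient of $w^n$ is the required polynomial.
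\end{proof}

A stable matching is \emph{sex-equal} if it minimizes $|a(M)-b(M)|$, and \emph{balanced} if it minimizes $\max\{a(M),b(M)\}$. The $i$th \emph{generalized median} assigns each student its $i$th best partner, when partners are listed with multiplicity over all stable matchings~\cite{TS}. Finding each of these is NP-hard in general markets; see~\cite{CR}.

\begin{corollary}\label{cor:fair}
In a single-peaked market we can sample a uniformly random stable matching in expected time $n^{O(\sqrt n)}$. We can find a sex-equal stable matching, a balanced stable matching, or any generalized median in time $n^{O(\sqrt n)}$.
\end{corollary}

\begin{proof}
We can fix the partner of a student by forbidding all of its other pairs. Theorem~\ref{thm:alg} then gives the number of stable matchings containing each pair, which determines the medians. It also gives the optimal values of $a(M)$ and $b(M)$. To construct a matching, fix the partners one student at a time. For optimization, keep the desired coefficient nonzero. For sampling, choose each partner with probability proportional to the number of completions.
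\end{proof}

\section{Conclusions and open problems}

We have shown that the rotations of a single-peaked market form a system of strings in the product of its two axes, and that this is the only restriction on its lattice, even when preferences come from distances on a line. The same planar picture places the complexity of exact counting at $2^{\sqrt n}$, up to a logarithmic factor in the exponent, assuming the randomized exponential time hypothesis.

The main problem that we leave open is approximate counting. Is there a fully polynomial randomized approximation scheme for the number of closures of an oriented string graph, given with its strings? By Lemma~\ref{lem:tostring}, one would apply to all single-peaked markets. It would also be interesting to remove the logarithm from the exponent of Theorem~\ref{thm:alg}, and to know whether the disjoint crosses of Observation~\ref{obs:cross} can be used to find a single stable matching on a line in subquadratic time.

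\begin{thebibliography}{99}
\small
\bibitem{ABCR} V. Alvarez, K. Bringmann, R. Curticapean, and S. Ray. Counting triangulations and other crossing-free structures via onion layers. \emph{Discrete Comput. Geom.} 53, 2015.
\bibitem{Baker} B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41, 1994.
\bibitem{BT} J. Bartholdi and M. A. Trick. Stable matching with preferences derived from a psychological model. \emph{Oper. Res. Lett.} 5, 1986.
\bibitem{BGR} N. Bhatnagar, S. Greenberg, and D. Randall. Sampling stable marriages: why spouse-swapping won't work. In \emph{Proc. SODA}, 2008.
\bibitem{Blair} C. Blair. Every finite distributive lattice is a set of stable matchings. \emph{J. Combin. Theory Ser. A} 37, 1984.
\bibitem{BCFN} R. Bredereck, J. Chen, U. P. Finnendahl, and R. Niedermeier. Stable roommates with narcissistic, single-peaked, and single-crossing preferences. \emph{Auton. Agents Multi-Agent Syst.} 34, 2020.
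\bibitem{CIKP} C. Calabro, R. Impagliazzo, V. Kabanets, and R. Paturi. The complexity of unique $k$-SAT: an isolation lemma for $k$-CNFs. \emph{J. Comput. Syst. Sci.} 74, 2008.
\bibitem{CGM} P. Chebolu, L. A. Goldberg, and R. Martin. The complexity of approximately counting stable matchings. \emph{Theoret. Comput. Sci.} 437, 2012.
\bibitem{CR} C. T. Cheng and W. Rosenbaum. Stable matchings with restricted preferences: structure and complexity. \emph{ACM Trans. Econ. Comput.} 10(3), 2022.
\bibitem{Cygan} M. Cygan, H. Dell, D. Lokshtanov, D. Marx, J. Nederlof, Y. Okamoto, R. Paturi, S. Saurabh, and M. Wahlstr\"om. On problems as hard as CNF-SAT. \emph{ACM Trans. Algorithms} 12, 2016.
\bibitem{Epp} D. Eppstein. The graphs of stably matchable pairs. arXiv:2010.09230, 2020.
\bibitem{FOP} H. de Fraysseix, P. Ossona de Mendez, and J. Pach. A left-first search algorithm for planar graphs. \emph{Discrete Comput. Geom.} 13, 1995.
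\bibitem{GS} D. Gale and L. S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly} 69, 1962.
\bibitem{Gold} L. M. Goldschlager. The monotone and planar circuit value problems are log space complete for P. \emph{SIGACT News} 9(2), 1977.
\bibitem{Gus} D. Gusfield. Three fast algorithms for four problems in stable marriage. \emph{SIAM J. Comput.} 16, 1987.
\bibitem{GI} D. Gusfield and R. W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.
\bibitem{GILS} D. Gusfield, R. Irving, P. Leather, and M. Saks. Every finite distributive lattice is a set of stable matchings for a small stable marriage instance. \emph{J. Combin. Theory Ser. A} 44, 1987.
\bibitem{HNZ} I. Ben-Arroyo Hartman, I. Newman, and R. Ziv. On grid intersection graphs. \emph{Discrete Math.} 87, 1991.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
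\bibitem{IL} R. W. Irving and P. Leather. The complexity of counting stable marriages. \emph{SIAM J. Comput.} 15, 1986.
\bibitem{KWY} K. Kawarabayashi, H. Wada, and M. Yoneda. A sub-$3^n$ upper bound on the number of stable matchings. arXiv:2611.06604, 2026.
\bibitem{KMPS} M. K\"unnemann, D. Moeller, R. Paturi, and S. Schneider. Subquadratic algorithms for succinct stable matching. \emph{Algorithmica} 81, 2019.
\bibitem{LL} D. T. Lee and A. K. Lin. Generalized Delaunay triangulation for planar graphs. \emph{Discrete Comput. Geom.} 1, 1986.
\bibitem{LT} R. J. Lipton and R. E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36, 1979.
\bibitem{MM} D. Marx and T. Miltzow. Peeling and nibbling the cactus: subexponential-time algorithms for counting triangulations and related problems. In \emph{Proc. SoCG}, 2016.
\bibitem{MP} D. Marx and M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. In \emph{Proc. ESA}, 2015.
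\bibitem{Sinden} F. W. Sinden. Topology of thin film RC circuits. \emph{Bell Syst. Tech. J.} 45, 1966.
\bibitem{TS} C.-P. Teo and J. Sethuraman. The geometry of fractional stable matchings and its applications. \emph{Math. Oper. Res.} 23, 1998.
\bibitem{Vadhan} S. P. Vadhan. The complexity of counting in sparse, regular, and planar graphs. \emph{SIAM J. Comput.} 31, 2001.
\end{thebibliography}

\end{document}
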